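\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist{nosep,topsep=2pt,leftmargin=*}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Rank}{\mathrm{Rank}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Bern}{\mathrm{Bern}}
\newcommand{\Binom}{\mathrm{Binom}}
\newcommand{\Poi}{\mathrm{Poi}}

\title{Optimal Robust Scheduling without Money\\ via First-Price Auctions and Rank Games}
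\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
What must a principal know in order to share a server, without money, among strategic agents whose private jobs wait and expire? We show that it need know nothing about the jobs: it can run a repeated first-price auction in artificial currency. Our main theorem determines what this auction guarantees to an agent with a general dynamic private demand, against arbitrary colluding opponents. Up to a sublinear additive term, the guarantee equals the value of a one-player \emph{rank game}, which has no budgets and no adversary. This extends the equivalence between bidding and random turns to private information, with no Markov or mixing assumption.

We apply the theorem to stochastic scheduling. With Poisson arrivals, each agent secures her share of the welfare that any priority rule would produce if all agents were like her. For randomly expiring jobs, this is her share of the first-best welfare, for every value distribution, expiration rate and share, all of which may differ across agents. No mechanism can guarantee more to everyone. The same holds for equally valued jobs with arbitrary deadlines. When exactly one job arrives per period, the auction attains the best fraction of ideal utility that holds for all $n$, the number of agents. With equal shares it also attains an $n/(n+1)$ fraction of the first-best share.
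\end{abstract}

\section{Introduction}

A line of work on repeated allocation without money asks what an agent can secure for herself regardless of how the other agents behave \cite{GBI21,BFT23,FBT25,LHF25,LFBT26,Cso26}. The usual benchmark is her \emph{ideal utility}, the value of the best jobs that fit within her share of capacity. Most of this work assumes that a job is lost unless it is served at once.

Lin, Onyeze, Fikioris, Banerjee and Tardos \cite{LOF26} allow jobs to wait. In their model, each of $n$ agents receives one privately valued job in each of $T$ periods. One job can be served per period, and a waiting job expires with probability $\delta$ per period. Their mechanism, \texttt{SPEC}, guarantees the best possible worst-case fraction $\lambda(\delta,n,T)$ of ideal utility. It simulates the queues in order to charge each report for its future effect on every other agent. This leaves three questions open.

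\begin{itemize}
\item \emph{Must the principal know the dynamics?} The simulation requires an expiration probability that is common to all agents and known to the principal. In practice some teams can wait longer than others, and their patience is as private as their values.
\item \emph{Can the guarantee be optimal for each value distribution?} The fraction $\lambda(\delta,n,T)$ is tight for Bernoulli values. For other distributions, a planner may be able to give every agent much more.
\item \emph{What happens beyond this queueing model?} The authors suggest that their method extends to Markovian processes that can be simulated and that mix quickly. One would prefer a single mechanism whose guarantee is understood for all demands.
\end{itemize}

We address all three with one of the simplest mechanisms in this literature. Each agent receives artificial credits in proportion to her share. In each period, the highest bidder gets the server and pays her bid.

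\subsection{Our Results and Techniques}

Fix an agent with share $\alpha$. Her private information may follow any stochastic process, and her utility may depend on the entire pattern of her wins. We assume only that one more win never hurts her and is worth at most $1$.

We compare the auction with the following \emph{rank game}. In each period the agent names a rank in $[0,1]$. She wins if it exceeds an independent random number, which for $\alpha=1/n$ is the largest of $n-1$ uniform draws. The winner and the winning number are recorded. Her only constraint is that her rank must be uniformly distributed, conditional on the record so far.

\begin{theorem}[Theorem~\ref{thm:main}, rephrased]
The largest expected utility that the agent can guarantee in the repeated first-price auction equals her optimal expected utility in the rank game, up to an additive $O(\sqrt{\alpha T\log T}+(1+\alpha n)\log T)$.
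\end{theorem}

The guarantee itself loses only $O(\sqrt{\alpha T\log T}+\log T)$, and we suppress this term in the next two statements. The agent's \emph{scaled system} is the queue that the whole server would face if every agent had her kind of demand, in proportion to shares.

\begin{theorem}[Theorem~\ref{thm:poisson} and Corollary~\ref{cor:optimal}, rephrased]
An agent with Poisson arrivals can guarantee an $\alpha$ fraction of the welfare of any priority rule in her scaled system. If her jobs expire at a common rate, or if they have equal values and known deadlines, she can guarantee an $\alpha$ fraction of its first-best welfare.
\end{theorem}

These guarantees hold simultaneously for agents with entirely different demands. They are optimal, since for agents with the same scaled system they sum to the first-best welfare. In that case every equilibrium of the auction is asymptotically efficient. Some restriction is necessary: when values and deadlines both vary, even a fully informed planner cannot always give each agent her first-best share (Proposition~\ref{prop:impossible}).

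\begin{theorem}[Theorem~\ref{thm:onejob}, rephrased]
Consider the model of \cite{LOF26}, but let each agent have her own private expiration probability $\delta$. Each agent can guarantee at least a $\lambda(\delta,n,T)-\frac1{2n}$ fraction of her ideal utility. She can also guarantee $\frac{n}{n+1}$ times her equal share of the first-best welfare among $n$ copies of herself.
\end{theorem}

There are trade-offs relative to \texttt{SPEC}. For fixed $n$ and a known common $\delta$, its worst-case fraction can exceed ours by up to $1/(2n)$. We need losing bids to stay sealed, and the computation moves from the principal to the agents. On the other hand, our principal only finds a maximum, and with equal shares our additive loss is $\widetilde O(\sqrt{T/n})$ for $T\ge n$, rather than $\widetilde O(\sqrt{nT})$.

\medskip\noindent\textbf{From ranks to bids:}
In a single period, an increasing bid function can be chosen so that whatever utility the opponents take from the agent, they pay for in credits \cite{CPR26,Cso26}. With dynamic demand, the outcome also reveals information that the opponents can exploit later. The bid function that compensates for this need not be increasing, and then it does not implement the ranks. We show that the agent can always repair it, without loss, by pooling ranks and running her rank policy on a simulated record. A logarithmic potential then converts the compensation into a guarantee under hard budgets.

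\medskip\noindent\textbf{Why queues fit the rank game:}
Suppose agents with proportional Poisson arrivals share a server under a priority rule, and the priority of each served job is announced. The winner and the losers are then alike: each has a Poisson collection of jobs below the announced priority. Hence the priority of an agent's best job can be converted to a uniform rank in the same way for all agents. The scaled system is therefore itself a play of the rank game.

\subsection{Related Work}

\noindent\textbf{Robust Guarantees without Money:}
Gorokh, Banerjee and Iyer \cite{GBI21} introduced ideal utility and showed that artificial-currency auctions guarantee half of it. Later work improved the constant \cite{LHF25,LFBT26} and treated reusable resources \cite{BFT23} and correlated values \cite{FBT25}.

Besides \cite{LOF26}, the closest work is that of Cs\'oka \cite{Cso26}. For i.i.d.\ values and no queueing, he shows that the first-price auction attains the \emph{fair floor}, the utility from a static weighted-rank rule \cite{Cso25}. He notes that his recursion is no longer exact under intertemporal correlation. Our rank game is a dynamic version of that rule, and Lemma~\ref{lem:equalize} adapts the indifference argument of \cite{CPR26,Cso26}.

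Guaranteed utility mechanisms \cite{CLRT23} and their prior-free versions \cite{Cso25} cover general dynamic environments. They compute externalities in a known or reported model, and they require target utilities that are known to be jointly feasible. We are not aware of an earlier proof that the levels in Corollary~\ref{cor:optimal} are jointly feasible.

\medskip\noindent\textbf{Bidding Games:}
Richman's theorem relates bidding for moves to tossing a coin for them \cite{LLP99}. Avni, Henzinger and Ibsen-Jensen \cite{AHI18} prove such an equivalence for mean-payoff games in which bids are paid to the bank, as they are here. These games have complete information. Private budgets are studied in \cite{AJZ23}, whereas our budgets are public and the payoff-relevant state is private. Bidding in proportion to a budget surplus is in the spirit of the strategies in \cite{LLP99,AJZ21}. Our pooling step draws on ironing \cite{Mye81} and on concavification in repeated games \cite{AM95}.

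\medskip\noindent\textbf{Identical-Preferences Benchmarks:}
Comparing an agent's utility with what she would get among copies of herself goes back at least to Moulin \cite{Mou90}. Joint feasibility of this benchmark is a concavity property of welfare. An offline relative is the concavity of Poisson rounding for matroid rank functions \cite{DRY11}.

\section{Preliminaries}

\subsection{Model}

There are $n\ge2$ agents, $T\ge2$ periods and one server. Agent $i$ has a share $\alpha_i>0$, and the shares sum to $1$. We usually fix one agent, write $\alpha$ for her share, and call the others her opponents. All spaces are standard Borel and all maps are Borel. Constants hidden in $O(\cdot)$ are absolute.

\begin{definition}[Demand]
A \emph{demand} consists of private signals $\omega=(\omega_1,\dots,\omega_T)$ with an arbitrary joint law, private actions $a=(a_1,\dots,a_T)$, and a utility $U(\omega,a,x)\in[0,T]$. Here $x_t\in\{0,1\}$ indicates that the agent gets the server in period $t$. She observes $\omega_t$ and chooses $a_t$ before period $t$ is allocated. We require
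\begin{equation}\label{eq:lip}
U(\omega,a,x)-U(\omega,a,x')\le|\{t:x_t=1,\ x'_t=0\}|\qquad\text{for all }\omega,a,x,x'.
\end{equation}
\end{definition}

The signals and private coins of different agents are independent. Each agent knows her own demand, and the principal knows only the shares.

In a \emph{scheduling demand}, the signals describe the arrival and evolution of jobs, each with a fixed value in $[0,1]$.\footnote{Signals are exogenous, so they continue to describe a job after it has been served. An agent who cannot observe this continuation can simulate it.} The action $a_t$ names the job to run, if any. The utility is the total value of the distinct jobs that are run before they expire, so \eqref{eq:lip} holds. We study two families.

\begin{itemize}
\item \textbf{Poisson demands.} A job has a state in a space $\mathcal S$, which the agent observes. The state includes its value and may include, for example, its age or deadline. In period $t$, new jobs arrive as a Poisson process on $\mathcal S$ with finite intensity $\alpha\nu_t$, independently of the past. After service, each waiting job independently moves according to a substochastic kernel $P_t$, and expires with the missing probability.
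\item \textbf{One-job demands} \cite{LOF26}. One job arrives per period, with value $Q(u)$, where $u$ is an independent uniform quantile and $Q$ is nondecreasing. After service, each waiting job independently expires with probability $\delta$.
\end{itemize}

\subsection{The First-Price Auction}

Agent $i$ starts with $\alpha_i$ divisible credits, which have no intrinsic value. In each period, every agent submits a sealed bid between zero and her remaining budget. The highest bidder gets the server, and her bid is deducted from her budget. Ties are broken by a fixed or independent random order. The winner and the price are announced, and losing bids are not.

The agent's \emph{security level} $\Sec$ is the supremum over her strategies of the infimum, over joint strategies of her opponents, of her expected utility. The opponents may share all their information and may know her demand and her strategy. She \emph{can guarantee} $c$ if one of her strategies earns at least $c$ against all of theirs.

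\subsection{Benchmarks}

The \emph{scaled system} of a Poisson demand has one server, arrival intensities $\nu_t$ and kernels $P_t$. For $\alpha=1/n$, it consists of $n$ independent copies of the agent. Let $\OPT$ be the largest expected total value served in this system by a planner who sees all current and past states. A \emph{priority rule} is a sequence of functions $\pi_t:\mathcal S\to\mathbb R$. It serves a waiting job maximizing $\pi_t$, with ties broken uniformly at random. Let $W(\pi)$ be its expected total value in the scaled system.

For a one-job demand, let $\OPT_n$ be the planner's optimum with $n$ independent copies of the agent. Her ideal utility per period is $v^\star=\int_{1-\alpha}^1Q(u)\,du$.

Consider a queue of identical jobs that starts empty, has expiration probability $\delta$, and serves a job whenever one is waiting. Its expected fraction of busy periods is denoted by $\lambda(\delta,n,T)$ when the arrivals per period are $\Binom(n,1/n)$, and by $\lambda_\infty(\delta,T)$ when they are $\Poi(1)$. With equal shares, a common $\delta$ and $\Bern(1/n)$ values, no policy gives every agent more than $\lambda(\delta,n,T)v^\star T$ \cite{LOF26}.

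\begin{lemma}\label{lem:queue}
Suppose identical jobs arrive in independent numbers $K_1,\dots,K_T$, and each job waiting after period $t$ expires independently with probability $\delta_t$. Serve a job whenever one is waiting. Let $f_t(k)$ and $\bar f_t(k)$ be the expected numbers of services still to come when $k$ jobs are waiting just before and just after service in period $t$, respectively. Both functions have nonincreasing increments in $[0,1]$, and no policy serves more jobs in expectation.
\end{lemma}

\begin{proof}
We have $\bar f_T=0$ and
\[
f_t(k)=\min\{k,1\}+\bar f_t((k-1)^+),\qquad \bar f_{t-1}(k)=\E f_t\big(\Binom(k,1-\delta_{t-1})+K_t\big).
\]
The increments of $f_t$ are $1$ followed by the increments of $\bar f_t$. The increment of $\bar f_{t-1}$ at $k$ is $1-\delta_{t-1}$ times the expected increment of $f_t$ at $\Binom(k,1-\delta_{t-1})+K_t$. The first claim follows by backward induction. It gives $f_t\ge\bar f_t$, so serving attains the maximum in the Bellman equation.
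\end{proof}

One can couple $K\sim\Binom(n,1/n)$ and $K'\sim\Poi(1)$, summand by summand, so that $\E(K-K')^+\le n(e^{-1/n}-1+1/n)\le1/(2n)$. Replacing the arrivals one period at a time and using Lemma~\ref{lem:queue}, we get
\begin{equation}\label{eq:lambda}
\lambda(\delta,n,T)\le\lambda_\infty(\delta,T)+\frac1{2n}.
\end{equation}
Thus no fraction of ideal utility above $\lambda_\infty$ can be guaranteed for all $n$. For $\delta=1$, it is the familiar constant $1-1/e$.

\section{Rank Games and Utility Guarantees}\label{sec:rank}

We define the rank game and state the main theorem in Section~\ref{ssec:game}. We construct the bids for a single period in Section~\ref{ssec:bids}, and the full strategy in Section~\ref{ssec:strategy}. The matching upper bound is proved in Appendix~\ref{app:upper}.

\subsection{The Rank Game}\label{ssec:game}

Let $Y,Y_1,\dots,Y_T$ be i.i.d., independent of the agent's signals and coins, with $\Pr(Y\le y)=y^{1/\alpha-1}$ on $[0,1]$.

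\begin{definition}[Rank Game]
In period $t$, the agent chooses an action $a_t$ and a rank $R_t\in[0,1]$. Let $X_t=\mathbf 1\{R_t>Y_t\}$ and $M_t=\max\{R_t,Y_t\}$. The \emph{outcome} of the period is $(X_t,M_t)$, and the \emph{record} $H_t$ lists the first $t$ outcomes. A \emph{policy} chooses $(a_t,R_t)$ as a function of $\omega_1,\dots,\omega_t$, private coins and $H_{t-1}$. It is \emph{admissible} if, for every $t$, the rank $R_t$ is uniform on $[0,1]$ conditional on $H_{t-1}$. Its \emph{value} is $\E\,U(\omega,a,X)$, and $\Rank$ is the supremum of the values of admissible policies.
\end{definition}

\begin{theorem}[Main Result]\label{thm:main}
Let $\err(\alpha)=4(\sqrt{\alpha T\ln T}+\ln T+1)$. For every demand:
\begin{enumerate}[label=(\alph*)]
\item If an admissible policy has value $V$, then the agent can guarantee $V-\err(\alpha)$ in the auction. Hence $\Sec\ge\Rank-\err(\alpha)$.
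\item $\Sec\le\Rank+O\big(\sqrt{\alpha T\ln T}+(1+\alpha n)\ln T\big)$.
\end{enumerate}
\end{theorem}

Fix an admissible policy. Let $Z$ consist of $\omega$ and the policy's coins. For a record $h$ of length $t$, let $\mu_h$ be a regular conditional law of $Z$ given $H_t=h$, and let $V_t(h)=\E[U(\omega,a,X)\mid H_t=h]$. We fix Borel versions, with $V_t\in[0,T]$. For a record $h$ of length $t-1$, define
\[
A_h(y)=\int_y^1V_t(h,(1,r))\,dr+y\,V_t(h,(0,y)).
\]
This is the agent's anticipated utility when she must beat $y$ in period $t$.

\begin{lemma}\label{lem:bayes}
Under an admissible policy, the outcomes are i.i.d. The variables $X_t$ and $M_t$ are independent, with $X_t\sim\Bern(\alpha)$ and $\Pr(M_t\le r)=r^{1/\alpha}$. For Lebesgue-almost every record $h$ of length $t-1$, writing $R=R_t(Z,h)$:
\begin{enumerate}[label=(\roman*)]
\item under $\mu_h$, the rank $R$ is uniform, and $r\mapsto\mu_{h,(1,r)}$ is a conditional law of $Z$ given $R=r$;
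\item $\mu_{h,(0,y)}=\mu_h(\cdot\mid R\le y)$ for almost every $y$;
\item $V_{t-1}(h)=\E A_h(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $Y_t$ is independent of $(Z,H_{t-1})$, for every Borel set $C$ we have
\begin{align*}
\Pr(Z\in C,\ X_t=1,\ M_t\in dr\mid h)&=r^{1/\alpha-1}\,\mu_h(C\cap\{R\in dr\}),\\
\Pr(Z\in C,\ X_t=0,\ M_t\in dy\mid h)&=\mu_h(C\cap\{R\le y\})\,\Pr(Y\in dy).
\end{align*}
By admissibility, the outcomes $(1,r)$ and $(0,r)$ have densities $r^{1/\alpha-1}$ and $(1/\alpha-1)r^{1/\alpha-1}$. This gives the law of the outcomes, and shows that the law of a record is equivalent to Lebesgue measure. Claims (i) and (ii) follow by Bayes' rule, and (iii) by the tower law.
\end{proof}

\begin{example}
For a one-job demand with $\delta=1$, the rearrangement inequality shows that it is optimal to use the job's quantile as the rank. So $\Rank=T\int_0^1Q(u)u^{1/\alpha-1}du$, the fair floor of \cite{Cso25,Cso26}.

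If instead $U=\frac12\sum_{t<T}x_tx_{t+1}$, then $\Rank=\alpha^2(T-1)/2$, because wins are i.i.d. A contiguous block of $\alpha T$ periods would be worth about $\alpha T/2$. Thus the auction cannot secure consecutive service, which explains the role of the multi-period reservations in \cite{BFT23}.
\end{example}

\subsection{Bids that Compensate for Lost Utility}\label{ssec:bids}

Suppose the agent bids $b(r)$ with $r$ uniform, and her opponents bid $b(s)$. Charge her $1-\alpha$ per credit that she spends, and pay her $\alpha$ per credit that they spend. Her expected virtual transfer is
\[
\tau_b(s)=\alpha s\,b(s)-(1-\alpha)\int_s^1b(r)\,dr.
\]

\begin{lemma}\label{lem:equalize}
Let $\hat A:[0,1]\to\mathbb R$ be concave, piecewise linear and constant near $0$, with slopes in $[-1,0]$. Put $\phi=-\hat A'$ and
\begin{equation}\label{eq:bid}
b(r)=\frac rT+\frac1\alpha\int_0^1\phi(rw)\,w^{1/\alpha-1}\,dw.
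\end{equation}
Then $b:[0,1]\to[0,2]$ is continuous and strictly increasing, $b(0)=0$, and
\[
\hat A(s)+\tau_b(s)\ge\E\hat A(Y)-1/T\qquad\text{for every }s\in[0,1].
\]
\end{lemma}

\begin{proof}
Let $b_0(r)=b(r)-r/T$. Since $\phi$ is nondecreasing, takes values in $[0,1]$ and vanishes near $0$, the same is true of $b_0$. We have $r^{1/\alpha}b_0(r)=\frac1\alpha\int_0^r\phi(w)w^{1/\alpha-1}dw$. Hence $b_0$ is continuous, and $\alpha rb_0'+b_0=\phi$ away from the kinks of $\hat A$. This says that $\tau_{b_0}'=\phi$, so $\hat A+\tau_{b_0}$ is constant.

By the independence in Lemma~\ref{lem:bayes}, $\E\tau_{b_0}(Y)=\E[(\alpha-X_1)b_0(M_1)]=0$. The constant is therefore $\E\hat A(Y)$. Finally, $\tau_b\ge\tau_{b_0}-1/T$.
\end{proof}

\subsection{The Bidding Strategy and its Guarantee}\label{ssec:strategy}

The function $A_h$ need not be concave, so we apply Lemma~\ref{lem:equalize} to a concave envelope of it. We take the envelope over a randomly shifted grid, so that the opponents cannot steer the simulation into a null set of records.

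Let $\beta=\alpha(1-1/T)$ and $\eta=\min\{1/4,\sqrt{\ln T/(4\alpha T)}\}$. The agent's \emph{surplus} $z$ is her remaining budget minus $\beta$ times the total remaining budget. She can compute it from the announcements. She also keeps a \emph{simulated} record $h$, initially empty. In period $t$ she does the following.

\begin{enumerate}
\item \emph{Envelope.} Draw independent uniforms $u_t,\zeta_t\in(0,1)$. For $k=1,\dots,T$, let $y_k$ be the $\frac{k-1+u_t}{T}$-quantile of $Y$. Let $\hat A$ be the smallest concave function on $\mathbb R$ with slopes in $[-1,0]$ such that $\hat A(y_k)\ge A_h(y_k)$ for all $k$.

Its kinks $c_1<\dots<c_J$, where $J\ge1$, are grid points at which $\hat A=A_h$. Its slope is $0$ to the left of $c_1$ and $-1$ to the right of $c_J$. Put $c_0=0$ and $c_{J+1}=1$. The \emph{representative} of the cell $(c_j,c_{j+1}]$ is $c_j+\zeta_t(c_{j+1}-c_j)$.

\item \emph{Bid.} Obtain $(a_t,R_t)$ by running the policy on the true signals and the record $h$. Take action $a_t$. Bid $\eta z\,b(R')$, where $R'$ is the representative of the cell containing $R_t$, and $b$ is given by \eqref{eq:bid}.

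\item \emph{Update.} Let $p$ be the highest opposing bid, and let $s=b^{-1}(\min\{p/(\eta z),b(1)\})$. Let $c^*$ be the left endpoint of the lowest cell whose representative exceeds $s$, or $c^*=1$ if there is no such cell. Put $\rho=\min\{\max\{c^*,c_1\},c_J\}$. Append to $h$ the outcome that the rank game would produce with $Y_t=\rho$.
\end{enumerate}

Almost surely $R'\ne s$, so the agent is not tied for the highest bid, and she wins the auction exactly when $R_t>c^*$. She has the information needed for Step 3. If she loses, $p$ is announced. If she wins, the simulated outcome is $(1,R_t)$ when $R_t>c_1$, and $(0,c_1)$ otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Fix the opponents' joint strategy. In this proof, $H_t$ and $X_t$ refer to the simulation, and $x_t$ indicates a real win.

\medskip\noindent\emph{The budget.}
Let $\Delta_t=-(1-\beta)b(R')$ if $x_t=1$, and $\Delta_t=\beta b(s)$ otherwise. Then $\Delta_t\in[-2,2\alpha]$, and the surplus after period $t$ satisfies
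\[
z_t\ge z_{t-1}(1+\eta\Delta_t)\ge z_{t-1}/2.
\]
Since $z_0=\alpha/T$, the surplus stays positive. Each bid is at most half the surplus, so it is affordable. Since $z_T\le\alpha$, we have $\sum_t\ln(1+\eta\Delta_t)\le\ln T$.

We now use $\ln(1+w)\ge w-w^2$ for $w\ge-1/2$. We also use $\Delta_t^2\le4\alpha-2(1-\alpha)\Delta_t$, which follows from the range of $\Delta_t$. With $\Sigma=\sum_t\E\Delta_t$, these give
\[
\big(1+2\eta(1-\alpha)\big)\Sigma\le\frac{\ln T}{\eta}+4\eta\alpha T.
\]
By the choice of $\eta$,
\begin{equation}\label{eq:transfers}
\Sigma\le4\sqrt{\alpha T\ln T}+4\ln T.
\end{equation}

\medskip\noindent\emph{What the opponents learn.}
Let $\G_t$ be generated by $H_t$, the draws $(u_j,\zeta_j)_{j\le t}$, all of the opponents' signals and coins, and the tie-breaking orders. Let $\G'_t=\G_{t-1}\vee\sigma(u_t,\zeta_t)$. We prove by induction on $t$ that
\begin{enumerate}[label=(\Alph*)]
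\item the announcements through period $t$ are $\G_t$-measurable;
\item $H_t$ has a density, and the law of $Z$ given $\G_t$ is $\mu_{H_t}$.
\end{enumerate}

Assume both for $t-1$, and write $h=H_{t-1}$. The opposing bids in period $t$ are $\G_{t-1}$-measurable. Therefore the cells, their representatives, $c^*$ and $\rho$ are $\G'_t$-measurable. If $c^*=1$, the agent loses. If $c^*=0$, she wins, and the simulated outcome identifies the cell of $R_t$. Otherwise $x_t=X_t$, and after a win the simulated outcome contains $R_t$. So $\G_t$ always determines $x_t$, and it determines her bid whenever she wins. This proves (A).

Given $\G'_t$, the variable $Z$ has law $\mu_h$. Since $h$ has a density, Lemma~\ref{lem:bayes} applies to it almost surely, and in particular $R_t$ is uniform. The simulated outcome is $(1,R_t)$ if $R_t>\rho$, and $(0,\rho)$ otherwise. The new conditional law of $Z$ is thus $\mu_h$ conditioned on the value of $R_t$ in the first case, and on $\{R_t\le\rho\}$ in the second. The point $\rho$ is one of $y_1,\dots,y_T$, each of which has a density given $h$. Hence the outcome has a density given $h$, and it avoids the exceptional sets in Lemma~\ref{lem:bayes}(i) and (ii). This proves (B).

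\medskip\noindent\emph{One period.}
Let $N_t=\mathbf 1\{X_t=1,x_t=0\}$. By (B), $\E[V_t(H_t)\mid\G'_t]=A_h(\rho)=\hat A(\rho)$. We claim that
\[
\E[V_t(H_t)-N_t\mid\G'_t]=\hat A(c^*).
\]
If $c^*<1$, then $N_t=0$, and $\hat A(\rho)=\hat A(c^*)$ because $\hat A$ is constant on $[0,c_1]$. If $c^*=1$, then $\rho=c_J$ and $N_t$ has conditional mean $1-c_J$. The left side is then $\hat A(c_J)-(1-c_J)=\hat A(1)$.

Now condition on $(\G_{t-1},u_t)$, which determines $\hat A$, $b$ and $s$. If $s\in[c_j,c_{j+1}]$, then $c^*\in\{c_j,c_{j+1}\}$, and its mean over $\zeta_t$ is $s$. Since $\hat A$ is linear on this cell, $\hat A(c^*)$ has mean $\hat A(s)$. Moreover $R'$ is uniform, so $\Delta_t$ has mean
\[
\beta s\,b(s)-(1-\beta)\int_s^1b(r)\,dr\ \ge\ \tau_b(s)-2(\alpha-\beta)\ \ge\ \tau_b(s)-2/T.
\]
Lemma~\ref{lem:equalize} now gives
\[
\E[V_t(H_t)-N_t+\Delta_t\mid\G_{t-1},u_t]\ \ge\ \E_Y\hat A(Y)-\frac3T\ \ge\ \frac1T\sum_{k=1}^TA_h(y_k)-\frac4T.
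\]
For the last step, $\hat A$ is monotone and varies by at most $1$ on $[0,1]$. Its expectation is therefore within $1/T$ of its average over the grid, where it dominates $A_h$. Averaged over $u_t$, the right side equals $\E_YA_h(Y)-4/T=V_{t-1}(h)-4/T$.

\medskip\noindent\emph{Conclusion.}
Summing over $t$ gives $\E V_T(H_T)-\sum_t\E N_t\ge V-4-\Sigma$. Since $U(\omega,a,X)$ is a function of $(Z,H_T)$, claim (B) gives $\E V_T(H_T)=\E\,U(\omega,a,X)$. By \eqref{eq:lip} and \eqref{eq:transfers},
\[
\E\,U(\omega,a,x)\ \ge\ \E\,U(\omega,a,X)-\sum_t\E N_t\ \ge\ V-\err(\alpha).\qedhere
\]
\end{proof}

\section{Guarantees for Stochastic Scheduling}\label{sec:scheduling}

By Theorem~\ref{thm:main}, it remains to find good admissible policies. We use the standard marking, superposition and restriction properties of Poisson processes \cite{LP17}.

\subsection{Poisson Arrivals}

\begin{lemma}\label{lem:poisson}
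Fix a Poisson demand and a priority rule $\pi$. Form the scaled system from the agent's jobs and independent \emph{background} jobs with intensities $(1-\alpha)\nu_t$, and run $\pi$ on it. There is an admissible policy under which the agent's jobs and their service times have the same joint law as in this system.
\end{lemma}

\begin{proof}
We construct a play of the rank game inside the scaled system. Let $Z$ contain the agent's signals and all auxiliary randomness attached to her below. We define finite measures $\Lambda_t$ on $\mathcal S$, determined by $H_{t-1}$, such that just before service in period $t$:
\begin{enumerate}[label=(\roman*)]
\item given $H_{t-1}$, the agent's waiting jobs are Poisson with intensity $\alpha\Lambda_t$;
\item given $(Z,H_{t-1})$, the waiting background jobs are Poisson with intensity $(1-\alpha)\Lambda_t$.
\end{enumerate}
Both hold for $\Lambda_1=\nu_1$.

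In period $t$, give each waiting job a fresh uniform label $w$. Define the \emph{depth} of a job with state $\theta$ and label $w$ as
\[
\Lambda_t\{\pi_t>\pi_t(\theta)\}+w\,\Lambda_t\{\pi_t=\pi_t(\theta)\}.
\]
Serving the job of least depth implements $\pi$. Depth maps $\Lambda_t\otimes\mathrm{Unif}[0,1]$ to Lebesgue measure on $[0,\Lambda_t(\mathcal S)]$. So the agent's depths and the background depths are conditionally independent Poisson processes on this interval, with rates $\alpha$ and $1-\alpha$. Extend both to $[0,\infty)$ with independent dummy points.

Let $D$ and $D'$ be their first points. Set $R_t=e^{-\alpha D}$ and $Y_t=e^{-\alpha D'}$, and let $a_t$ be the agent's job at depth $D$, if there is one. By (i), $R_t$ is uniform given $H_{t-1}$. By (ii), $\Pr(Y_t\le y\mid Z,H_{t-1})=y^{1/\alpha-1}$. Thus $(Z,H_t)$ evolves exactly as in the rank game. The rule $\pi$ serves the agent exactly when $a_t$ is a job and $R_t>Y_t$, and it then serves $a_t$.

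The outcome reveals $\xi_t=\min\{D,D'\}$ and which process attains it. Whichever does, the jobs left waiting are those deeper than $\xi_t$. Conditioning a Poisson process on its first point, or on having no point before a given depth, leaves the part beyond that depth Poisson with its original intensity. Apply this to the agent's jobs given $H_{t-1}$, and to the background jobs given $(Z,H_{t-1})$, which determines $D$.

Let $\Lambda'_t$ be the $\mathcal S$-marginal of $\Lambda_t\otimes\mathrm{Unif}[0,1]$ restricted to depths above $\xi_t$. The two collections of remaining jobs have conditional intensities $\alpha\Lambda'_t$ and $(1-\alpha)\Lambda'_t$. Independent transitions and new arrivals then give (i) and (ii) for $\Lambda_{t+1}=\Lambda'_tP_t+\nu_{t+1}$.
\end{proof}

\begin{theorem}\label{thm:poisson}
For every Poisson demand and every priority rule $\pi$, the agent can guarantee $\alpha W(\pi)-\err(\alpha)$.
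\end{theorem}

\begin{proof}
Each job in the scaled system belongs to the agent independently with probability $\alpha$, and $\pi$ ignores ownership. So the policy of Lemma~\ref{lem:poisson} has value $\alpha W(\pi)$. Apply Theorem~\ref{thm:main}(a).
\end{proof}

\begin{corollary}\label{cor:optimal}
An agent with a Poisson demand can guarantee $\alpha\OPT-\err(\alpha)$ in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item Values are arbitrary, and all her jobs waiting after period $t$ expire with the same probability $\delta_t\in[0,1]$.
\item All her jobs have the same value, and each has an arbitrary deadline that she learns on its arrival.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), serve the highest value first. For every $w\ge0$, Lemma~\ref{lem:queue} shows that this maximizes the expected number of served jobs with value above $w$. Integrating over $w$ gives $W(\pi)=\OPT$. In (b), serving the earliest deadline first maximizes the number of served jobs on every realization \cite{Glo67}.
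\end{proof}

Several identical servers are also covered. Auction them one after another, with no arrivals or transitions in between.

\begin{corollary}\label{cor:equilibrium}
Suppose all agents have Poisson demands with the same scaled system, as in Corollary~\ref{cor:optimal}. Let $\epsilon=\sum_i\err(\alpha_i)=O(\sqrt{nT\ln T}+n\ln T)$. No mechanism gives every agent $i$ more than $\alpha_i\OPT$. Every Nash equilibrium of the auction has welfare at least $\OPT-\epsilon$. If all agents use their guaranteeing strategies, no coalition can increase its total expected utility by more than $\epsilon$.
\end{corollary}

\begin{proof}
The agents' jobs together form the scaled system, so welfare is always at most $\OPT$. In an equilibrium, each agent gets at least her guarantee. When a coalition deviates, the other agents keep their guarantees, and all the guarantees sum to $\OPT-\epsilon$.
\end{proof}

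\begin{remark}[Computing the Bids]
In case (a), the function $A_h$ is explicit. Let $m_w$ be the $\Lambda_t$-mass of values above $w$. Let $\Phi_w(m)=\E\bar f_t(\Poi(m))$, where $\bar f_t$ is computed from the arrivals with value above $w$. After period $t$, the agent's expected future utility is $\alpha\int_0^1\Phi_w((m_w-\xi_t)^+)\,dw$. Differentiating $A_h$ at the rank $r=e^{-\alpha d}$ gives
\[
-A_h'(r)=\int_0^1\mathbf 1\{m_w>d\}\big(1-\Phi_w'(m_w-d)\big)\,dw.
\]
This is the value of the job at depth $d$, minus what that job would be worth to the scaled system if left waiting. The agent needs only the one-dimensional recursions of Lemma~\ref{lem:queue}.
\end{remark}

In Theorem~\ref{thm:poisson}, $W(\pi)$ cannot be replaced by $\OPT$ in general, under any mechanism.

\begin{proposition}\label{prop:impossible}
There are two Poisson demands with shares $1/2$ such that, under every scheduling policy, some agent falls short of half the optimum of her scaled system by $\Omega(T)$.
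\end{proposition}

\begin{proof}
Consider a scaled system with two periods. In the first, urgent jobs of value $1/2$ and patient jobs of value $1$ each arrive with intensity $1$. Urgent jobs last one period and patient jobs last two. In the second period, jobs of value $1$ arrive with intensity $y$. Put $q=1-e^{-y}$.

Given exactly one patient job and at least one urgent job, the optimal value is $1+\max\{q,1/2\}$. Given any other first-period arrivals, it is affine in $q$. So the right derivative of $\OPT(y)$ at $y_0=\ln2$ exceeds its left derivative. For a small $\kappa>0$ we therefore have
\[
\OPT(y_0)<\tfrac12\OPT(y_0-\kappa)+\tfrac12\OPT(y_0+\kappa).
\]
Give the two agents the scaled systems with $y=y_0\pm\kappa$. Together their jobs form the system with $y=y_0$, so their utilities sum to at most $\OPT(y_0)$. Repeat this in $\lfloor T/2\rfloor$ independent blocks.
\end{proof}

\subsection{One Job per Period}

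With one arrival per period, the winner and the losers are no longer alike after service, and Lemma~\ref{lem:poisson} does not apply. The resulting loss is small.

\begin{theorem}\label{thm:onejob}
An agent with a one-job demand, with any $Q$ and $\delta$, can guarantee
\begin{enumerate}[label=(\alph*)]
\item $\lambda_\infty(\delta,T)\,v^\star T-\err(\alpha)$, for any share $\alpha$;
\item $\OPT_n/(n+1)-\err(1/n)$, if $\alpha=1/n$.
\end{enumerate}
\end{theorem}

By \eqref{eq:lambda}, the fraction in (a) is the best one that holds for all $n$. In (b), no mechanism can guarantee more than $\OPT_n/n$ to each of $n$ identical agents.

We prove the theorem in Appendix~\ref{app:onejob}. For (a), the agent's queue length given the record remains a sum of independent Bernoulli variables with small parameters. We show that such a queue does at least as well as a Poisson queue with the same mean. For (b), the agent adds phantom jobs that make her arrivals Poisson, and we bound the value lost to them.

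\appendix

\section{Deferred Proof from Section~\ref{sec:rank}}\label{app:upper}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Fix the agent's strategy. The opponents will convert her bids to ranks and play the part of $Y_t$.

\medskip\noindent\emph{The opponents' strategy.}
In this proof, let $\beta=\alpha+\alpha(1-\alpha)/T$, and let $z$ be $\beta$ times the total remaining budget minus the agent's budget. Then $z_0=\alpha(1-\alpha)/T$. At all times $z$ is at most $2\alpha$ times the opponents' total budget, so $z_T\le2Tz_0$. Put
\[
\eta=\min\Big\{\frac14,\ \frac1{2\alpha n},\ \sqrt{\frac{\ln T}{\alpha T}}\Big\}.
\]
The richest opponent can afford $\eta z$. That opponent bids as described below, and the others bid zero. We measure bids in units of $\eta z$, and write $b_t$ for the agent's bid in these units.

In period $t$, the opponents draw $Y_t$ and independent uniforms $u_t,\zeta_t$. Let $\G_t$ be generated by the announcements and these draws through period $t$. Use the grid $\gamma_0=0$ and $\gamma_k=(k-1+u_t)/T$ for $1\le k\le T$. Let $\hat b$ be the largest grid point not exceeding $b_t$. Let $G$ be the distribution function of $\hat b$ given $(\G_{t-1},u_t)$, and let $q$ be its quantile function. Define
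\[
r(\gamma)=G(\gamma-)+\zeta_t\big(G(\gamma)-G(\gamma-)\big),\qquad R_t=r(\hat b),\qquad X_t=\mathbf 1\{R_t>Y_t\}.
\]
Given $(\G_{t-1},u_t)$, the rank $R_t$ is uniform, and $\hat b=q(R_t)$ almost surely.

The opponents' bid $p$ is the least grid point $\gamma$ with $r(\gamma)>Y_t$. If there is none, call the period \emph{capped} and let $p=\gamma_T$. Almost surely $p\le q(Y_t)+1/T$, and $b_t=p$ only when both are zero. Since $r$ is nondecreasing, there are three cases.
\begin{itemize}
\item If $X_t=1$, then $b_t\ge p$. Either the agent wins or $b_t=p=0$. In both events the announcement reveals $b_t$.
\item If $X_t=0$ and the period is not capped, then $b_t<p$ and she loses at a positive price.
\item If the period is capped, then $X_t=0$, and she wins exactly when $\hat b=\gamma_T$.
\end{itemize}
Let $N_t=\mathbf 1\{x_t=1,X_t=0\}$. This indicator can be $1$ only in the last case.

\medskip\noindent\emph{The induced policy.}
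These cases show that the outcome $(X_t,M_t)$, where $M_t=\max\{R_t,Y_t\}$, is $\G_t$-measurable. Hence $R_t$ is uniform given $H_{t-1}$. The pair $(a_t,R_t)$ is a function of $\omega_1,\dots,\omega_t$, independent coins, and $Y_1,\dots,Y_{t-1}$.

A player of the rank game sees $Y_j$ after a loss. After a win she can substitute $R_jY'_j$, where $Y'_j$ is a fresh copy of $Y$. This has the law of $Y_j$ conditioned on $Y_j<R_j$. So some admissible policy reproduces the joint law of $(\omega,a,R,H_T)$. By \eqref{eq:lip},
\[
\E\,U(\omega,a,x)\le\Rank+\sum_t\E N_t.
\]

\medskip\noindent\emph{The extra wins.}
Let $\Delta_t=(1-\beta)\hat b$ if $x_t=1$, and $\Delta_t=-\beta p$ otherwise. Then $z_t\ge z_{t-1}(1+\eta\Delta_t)>0$. Let $\tau_t=(X_t-\alpha)q(M_t)$, which has mean zero by the independence in Lemma~\ref{lem:bayes}. We compare $\Delta_t$ with $\tau_t$.
\begin{itemize}
\item If $X_t=1$, then $\Delta_t=(1-\beta)q(R_t)$.
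\item If $X_t=N_t=0$, then $\Delta_t\ge-\beta(q(Y_t)+1/T)$.
\item If $N_t=1$, then $q(Y_t)=\hat b=\gamma_T\ge1/2$, so $\Delta_t-\tau_t=(1-\beta+\alpha)\gamma_T$.
\end{itemize}
Since $\beta-\alpha\le1/T$, in every case $\Delta_t\ge\tau_t+N_t/2-2/T$. With $\Sigma=\sum_t\E\Delta_t$, this gives $\sum_t\E N_t\le2\Sigma+4$.

Finally, $\Delta_t\in[-\beta,1]$ implies $\Delta_t^2\le\beta+(1-\beta)\Delta_t$. We also have $\sum_t\ln(1+\eta\Delta_t)\le\ln(2T)$. Using $\ln(1+w)\ge w-w^2$ as before, either $\Sigma\le0$ or
\[
\tfrac34\Sigma\le\frac{\ln(2T)}{\eta}+2\eta\alpha T=O\big(\sqrt{\alpha T\ln T}+(1+\alpha n)\ln T\big).\qedhere
\]
\end{proof}

\section{Deferred Proofs from Section~\ref{sec:scheduling}}\label{app:onejob}

By Theorem~\ref{thm:main}(a), it suffices to exhibit admissible policies with values at least $\lambda_\infty(\delta,T)v^\star T$ and $\OPT_n/(n+1)$.

\begin{proof}[Proof of Theorem~\ref{thm:onejob}(a)]
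Call a job \emph{high} if its quantile exceeds $1-\alpha$. Our policy serves only high jobs and otherwise ignores values. Each served job then has expected value $v^\star/\alpha$, so it suffices to serve $\alpha\lambda_\infty(\delta,T)T$ jobs in expectation.

\medskip\noindent\emph{The policy.}
In period $t$, let $g$ be the probability generating function of the number of waiting high jobs, given $H_{t-1}$. Give these jobs fresh uniform labels, choose the job with the largest label $\Theta$, and name the rank $g(\Theta)$. If no high job is waiting, name a uniform rank in $[0,g(0)]$. All labels are at most $\theta$ with probability $g(\theta)$, so the policy is admissible.

If $M_t\le g(0)$, no high job remains after service. If $M_t=g(\theta)$ with $\theta>0$, then by Bayes' rule the number remaining has generating function
\[
g(\theta\,\cdot)/g(\theta)\quad\text{after a loss},\qquad g'(\theta\,\cdot)/g'(\theta)\quad\text{after a win}.
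\]
We claim that all these laws are sums of independent Bernoulli variables with parameters at most $\alpha$. Equivalently, their generating functions are polynomials whose roots all lie in $(-\infty,1-1/\alpha]$. This property is preserved by differentiation, by the Gauss--Lucas theorem. It is also preserved by scaling the argument by $\theta\le1$, by independent expiration, and by adding a $\Bern(\alpha)$ arrival. The claim follows by induction.

\medskip\noindent\emph{The drop in the mean.}
Let $\alpha m_t$ be the mean number of waiting high jobs before service, given $H_{t-1}$. Let $\alpha(m_t-\ell_t)$ be the mean number after service, given $H_t$. The expected total number of services is $\alpha\sum_t\E\ell_t$, and
\[
m_1=1,\qquad m_{t+1}=(1-\delta)(m_t-\ell_t)+1.
\]
Fix $H_{t-1}$ and drop the index $t$. By Lemma~\ref{lem:bayes}, $\xi=-\frac1\alpha\ln M$ is exponential with mean $1$ and independent of $X$. Let $\bar d=-\frac1\alpha\ln g(0)$. If $\xi\ge\bar d$, then $\ell=m$.

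For $0\le d<\bar d$, define $\theta$ by $g(\theta)=e^{-\alpha d}$. Let $\mu(d)=\theta g'(\theta)/g(\theta)$ be the mean of the law $g(\theta\,\cdot)/g(\theta)$, and let $\kappa(d)$ be its variance divided by its mean. By the claim, $\kappa(d)\in[1-\alpha,1]$.

The derivatives of $\ln g$ and $\mu$ with respect to $\ln\theta$ are this mean and this variance, respectively. Hence $\mu'(d)=-\alpha\kappa(d)$. The law $g'(\theta\,\cdot)/g'(\theta)$ has mean $\theta g''(\theta)/g'(\theta)=\mu+\kappa-1$. Put $L(d)=\int_0^d\kappa$, so that $L(\bar d)=m$. On the event $\xi<\bar d$, we obtain
\[
\ell=L(\xi)+X\,\frac{1-\kappa(\xi)}{\alpha}.
\]

\medskip\noindent\emph{Comparison with the Poisson queue.}
Let $\psi$ be continuous and concave on $[0,\infty)$, and constant on $[m,\infty)$. We show that
\begin{equation}\label{eq:compare}
\E\psi(\ell)\ge\E\psi(\xi).
\end{equation}
Put $\Psi(w)=\E\psi(w+\xi)$. Then $\Psi'=\Psi-\psi$, and $\Psi(w)\le\psi(w+1)$ by Jensen's inequality. Since $(1-\kappa)/\alpha\in[0,1]$, concavity gives, for $d<\bar d$,
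\begin{align*}
\E[\psi(\ell)\mid\xi=d]&=(1-\alpha)\psi(L)+\alpha\psi\Big(L+\frac{1-\kappa}\alpha\Big)\\
&\ge\kappa\psi(L)+(1-\kappa)\psi(L+1)\\
&\ge\kappa\psi(L)+(1-\kappa)\Psi(L)\ =\ -e^{d}\,\big(e^{-d}\Psi(L(d))\big)'.
\end{align*}
Integrate against $e^{-d}$ over $[0,\bar d]$, and add the contribution $e^{-\bar d}\psi(m)=e^{-\bar d}\Psi(m)$ of the event $\xi\ge\bar d$. The result is $\E\psi(\ell)\ge\Psi(0)$, which is \eqref{eq:compare}.

Now take $f_t$ and $\bar f_t$ from Lemma~\ref{lem:queue} with $\Poi(1)$ arrivals. Let $\Gamma_t(m)=\E f_t(\Poi(m))$ and $\Phi_t(m)=\E\bar f_t(\Poi(m))$, and set $\Gamma_{T+1}=0$. Then
\[
\Gamma_1(1)=\lambda_\infty(\delta,T)T,\qquad\Phi_t(m)=\Gamma_{t+1}((1-\delta)m+1).
\]
The derivative $\Phi_t'(m)$ is the expected increment of $\bar f_t$ at $\Poi(m)$, so it is nonincreasing and lies in $[0,1]$. Therefore
\[
\psi(w)=\min\{w,m_t\}+\Phi_t((m_t-w)^+)
\]
is concave, and constant on $[m_t,\infty)$. Conditioning on the first point of a rate-one Poisson process gives $\E\psi(\xi)=\Gamma_t(m_t)$, where we use $\Pr(\xi\le m_t)=\E\min\{\xi,m_t\}$. Since $\ell_t\le m_t$, inequality \eqref{eq:compare} reads
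\[
\E[\ell_t+\Gamma_{t+1}(m_{t+1})\mid H_{t-1}]\ge\Gamma_t(m_t).
\]
Summing over $t$ gives $\sum_t\E\ell_t\ge\lambda_\infty(\delta,T)T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onejob}(b)]
When a real job with quantile $u_0$ arrives, the agent adds phantom jobs whose quantiles form a Poisson process of intensity $du/u$ on $(0,u_0)$. She lets them expire with probability $\delta$ per period, using private coins. A Poisson process of intensity $du/u$ on $(0,1)$ has a uniform largest point. So her real and phantom arrivals together form such a process.

Use the policy of Lemma~\ref{lem:poisson} with $\nu_t=n\,du/u$ and priority equal to the quantile, and idle when a phantom is chosen. The intensity is infinite, but every job has finite depth, so the proof of the lemma applies unchanged and needs no dummy points.

Let $s_t(u)$ be the probability that a job added to the scaled system in period $t$, with quantile $u$, is eventually served. By the Mecke formula \cite{LP17}, the expected measure of served quantiles is $\sigma(du)=n\sum_ts_t(u)\,du/u$. It has total mass $T$, and
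\begin{equation}\label{eq:sigma}
\int u\,\sigma(du)\ge\frac{n}{n+1}\,T,\qquad\int Q\,d\sigma\ge\OPT_n.
\end{equation}
For the first inequality, the quantile served in a period is at least the largest newly arrived one, which is distributed as the maximum of $n$ uniforms. For the second, the scaled system contains the real jobs of $n$ copies of the agent, and a planner could ignore the phantoms. By Lemma~\ref{lem:queue}, our rule serves at least as many jobs above every quantile, in expectation, as that planner does.

A job of the agent with quantile $u$ is real exactly when she has no higher job arriving in the same period. This event has probability $u$, and conditioning on it amounts to deleting those higher jobs.

Deleting jobs cannot stop a remaining job from being served. To see this, fix all lifetimes. By induction, the waiting set after deletion is contained in the original waiting set. Indeed, the job served in the original system, if it is waiting in the smaller system, is the highest job there and is also served.

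So the job is both real and served with probability at least $u\,s_t(u)$. By the Mecke formula again, the policy has value at least
\[
\frac1n\int Q(u)\,u\,\sigma(du)\ \ge\ \frac1{nT}\int Q\,d\sigma\int u\,\sigma(du)\ \ge\ \frac{\OPT_n}{n+1}.
\]
The first step is Chebyshev's inequality for two nondecreasing functions, and the second is \eqref{eq:sigma}.
\end{proof}

\end{document}
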